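\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conditions}[thm]{Conditions}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak}
\newcommand{\gr}{\mathfrak g_{\mathbb R}}
\newcommand{\gc}{\mathfrak g_{\mathbb C}}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\talpha}{\widetilde\alpha}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\qed}{\nopagebreak\hfill$\square$\vskip5pt}

\begin{document}

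\title{\bf Localization of Integrals over Characteristic Cycles:\\
Arbitrary Fixed Points and the Whole Lie Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Libine extended the Berline-Vergne localization formula to integrals over
characteristic cycles, for real reductive groups acting on projective
varieties with isolated torus fixed points. We prove a localization formula
for any Lie group acting holomorphically on any compact complex manifold, with
no condition on the fixed points (Theorem \ref{main}). When the moment map is
proper on the cycle, the formula determines the integral as a distribution on
the whole Lie algebra, including its singular part. A pointwise version needs
no properness. Along the way we correct two assertions in Libine's theorem.

As applications we obtain fixed point and boundary value formulas for
reductive groups (Theorem \ref{reductive}), and the Gauss-Bonnet theorem for
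constructible sheaves in the same generality (Theorem \ref{bonnet}).
\end{abstract}

\noindent{\bf Keywords:} equivariant forms, localization, Bott residues,
characteristic cycles of sheaves.

\tableofcontents

\section{Introduction}

For a compact group, the Berline-Vergne formula (\cite{BV}, \cite{BGV})
computes the integral of an equivariantly closed form from data at the zeroes
of a vector field. W.~Schmid \cite{Sch} conjectured an analogue for
non-compact groups. M.~Libine found one, first on flag varieties \cite{L1} and
then in the following setting \cite{L2}.

A real reductive group $G_\R$ acts algebraically on a smooth complex
projective variety $M$, and a maximal complex torus has isolated fixed points.
One integrates a form $\talpha(X)$, $X\in\gr$, over an invariant conic
Lagrangian cycle $\Lambda=Ch(\F)$ in $T^*M$. Under a properness assumption on
the moment map $\mu$, the integral is a distribution $\Theta$ on $\gr$. The
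main theorem of \cite{L2} identifies $\Theta$, on a dense open set $\gr'$,
with the Berline-Vergne sum taken with integer multiplicities.

Here $G_\R$ is any Lie group and $M$ is any compact complex manifold. The
zeroes of the vector fields may be degenerate and may form singular sets of
any dimension. Theorem \ref{main} has three parts. First, if the vector field
induced by $X$ on $T^*M$ has no zero on $\Lambda$ outside the zero section,
then the integral has a natural regularization, equal to
\begin{equation}\label{intro1}
\sum_{Z} m_Z(X)\cdot(\text{Bott's residue of $\alpha(X)$ at $Z$}).
\end{equation}
The sum is over the connected components of the zero set of $X$ in $M$, and
$m_Z(X)$ is a local Euler characteristic of $\F$. No properness is needed for
this. Secondly, if $\mu$ is proper on $\Lambda$, then on all of $\gr$
\begin{equation}\label{intro2}
\Theta=\text{the residue of $\alpha$ along a class }
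m(\Lambda)\in H^{\dim\gr}(\Z,\Z\setminus\Z_\R;\mathbb Z).
\end{equation}
Here $\Z\subset\gc\times M$ is the union of the zero sets of all $X\in\gc$,
and $\Z_\R$ is its part over $\gr$. Thirdly, under the same hypothesis,
$\Theta$ equals (\ref{intro1}) on an open set of full measure.

Formula (\ref{intro2}) replaces the last assertion of the main theorem of
\cite{L2}, which says that the fixed point sum equals $\Theta$ on all of $\gr$
whenever it is locally integrable. That assertion fails already for a circle
acting on $\C P^1$ (Example \ref{ex2}). The properness hypothesis of \cite{L2}
is also too weak as stated (Example \ref{ex1}), and Proposition \ref{split}
determines what is true under it. The Gauss-Bonnet theorem of \cite{L2} was
extended to all of $\gr$ by means of that last assertion. We give an
independent proof, valid for all groups and fixed point sets.

The idea of deforming $\Lambda$ within the set where the exponent of the
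integrand has non-positive real part is Libine's. His deformation is built
from a Bia{\l}ynicki-Birula decomposition. We use instead a gradient flow,
together with a shift of $X$ into $\gc$ in the direction of $\mu$. The shift
needs no regularity of $X$, and this is why it reaches the whole Lie algebra.

The residues in (\ref{intro1}) go back to R.~Bott \cite{Bo}, J.~Carrell and
D.~Lieberman \cite{CL} and K.~Liu \cite{Liu}, and the Gaussian way of writing
them to J.-M.~Bismut \cite{Bi}. The multiplicities are of the kind found in
Lefschetz formulas for sheaves (\cite{GM}, \cite{KS}, \cite{IMT}). The class
$m(\Lambda)$ is modelled on M.~Kashiwara's character cycle (\cite{Ka},
\cite{SV}). The closest relative of (\ref{intro2}) that we know is due to
S.~Guillermou \cite{Gu}. He attaches a hyperfunction on the group to a
transversally elliptic pair of a $\mathcal D$-module and a constructible
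sheaf, and identifies it with a character for compact groups and for flag
varieties. For compact groups, distributions similar to $\Theta$ and their
boundary value descriptions are familiar from the index theory of
transversally elliptic operators (\cite{At}, \cite{PV}, \cite{DPV}).

For reductive groups we evaluate (\ref{intro2}) in terms of fixed point
contributions near the elements described in Theorem \ref{reductive}, and for
compact tori on the whole Lie algebra. At the remaining elements
(\ref{intro2}) still determines $\Theta$, but we do not reduce it to a closed
expression.

\section{Bott's Residue Formula}\label{bott}

Let $M$ be a compact connected complex manifold of dimension $n$, with a fixed
real analytic Hermitian metric. On the holomorphic cotangent bundle
$\pi:T^*M\to M$ we have the forms $\theta=\sum\xi_j\,dz^j$ and
$\sigma=d\theta$. We write $\delta_t$ for multiplication by $t>0$ in the
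fibers and $E$ for its generator. A {\em chain} is a locally finite
subanalytic chain with integer coefficients, or the image of one under a
smooth proper map. Chains are regarded as currents, and $|A|$ is the support
of $A$. We use the standard properties of subanalytic sets (\cite{BM};
\cite{KS}, Chapters VIII and IX).

Let $v$ be a holomorphic vector field on $M$. Put
$f(\xi)=\langle\xi,v\rangle$, and let $\eta$ be the $(1,0)$-form dual to $v$,
so that $\eta(v)=|v|^2$. Consider a form
$\alpha\in\bigoplus_k\Omega^{(k,k)}(M)$ with
$(\bar\partial+\iota(v))\alpha=0$, and set
$$
\talpha=\bigl(e^{f+\sigma}\wedge\pi^*\alpha\bigr)_{[2n]}.
$$
We omit $\pi^*$ from now on. Counting the $dz$'s gives
\begin{equation}\label{type}
\sigma^j\wedge\Omega^{(p,q)}(M)=0\qquad\text{if } j+p>n.
\end{equation}

\begin{lem}\label{closed}
The form $\talpha$ is closed. If $\alpha=(\bar\partial+\iota(v))\beta$ with
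$\beta\in\bigoplus_k\Omega^{(k+1,k)}(M)$, then
$\talpha=d\,(e^{f+\sigma}\beta)_{[2n-1]}$.
\end{lem}

\pf
Let $\tilde v$ be the lift of $v$ to $T^*M$ and $D=d+\iota(\tilde v)$. Then
$D(f+\sigma)=0$, so $D(e^{f+\sigma}\alpha)=e^{f+\sigma}\partial\alpha$. In
degree $2n+1$, all terms of this identity except $d\talpha$ vanish by
(\ref{type}). For the second statement take the part of degree $2n$ of
$D(e^{f+\sigma}\beta)=e^{f+\sigma}(\alpha+\partial\beta)$.
\qed

Let $Z$ be a connected component of the zero set of $v$, and let $U$ be a
compact subanalytic neighborhood of $Z$ containing no other zero. The
{\em residue} of $\alpha$ at $Z$ is
\begin{equation}\label{res}
\Res_Z\alpha=\lim_{t\to\infty}\int_U
e^{-t(|v|^2+\bar\partial\eta)}\wedge\alpha .
\end{equation}
By (\ref{type}), the top degree part of the integrand is the pullback of
$\talpha$ by the section $-t\eta$.

\begin{lem}\label{pointwise}
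Let $A$ be a compact $2n$-chain in $T^*M$ with $\re f<0$ on $|\partial A|$.
Then
$$
I(A)=\lim_{t\to\infty}\int_A\delta_t^*\talpha
$$
exists, and is unchanged by homotopies that keep $|\partial A|$ in
$\{\re f<0\}$. Near each $Z$ the chain $\pi_*A$ is an integer multiple
$\deg_Z(A)$ of $M$, and
$$
I(A)=\sum_Z\deg_Z(A)\,\Res_Z\alpha .
$$
\end{lem}

\pf
On compact sets $\delta_t^*\talpha=O(t^ne^{t\re f})$. Since $\talpha$ is
closed,
\begin{equation}\label{deriv}
\frac d{dt}\int_A\delta_t^*\talpha
=\frac1t\int_{\partial A}\iota(E)\,\delta_t^*\talpha=O(t^ne^{-ct}),\qquad c>0.
\end{equation}
So the limit exists, and Stokes' theorem gives homotopy invariance. Taking
$A=(-\eta)_*U$ shows that (\ref{res}) exists and does not depend on $U$ or on
the metric.

As $f$ vanishes over the zeroes of $v$, the boundary of the top-dimensional
chain $\pi_*A$ avoids them. Hence $\pi_*A$ has constant multiplicity near each
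$Z$. The homotopy $\xi\mapsto(1-r)\xi-r\eta(\pi\xi)$ turns $f$ into
$(1-r)f-r|v|^2$, whose real part is negative on $|\partial A|$. Therefore
$I(A)=I((-\eta)_*\pi_*A)$. The part of $\pi_*A$ away from the zeroes of $v$
contributes nothing in the limit.
\qed

For $A=M$ this is Bott's formula. In the nondegenerate case the residue has
the following classical value (\cite{Bo}, \cite{Liu}). We include a proof to
fix the signs.

\begin{prop}\label{nondeg}
Suppose that $Z$ is a submanifold of codimension $k$, and that the
linearization of $v$ induces an invertible endomorphism $L_Z$ of its normal
bundle $N$. If $R_Z$ is the curvature of a Chern connection $\nabla$ on $N$,
then
$$
\Res_Z\alpha=(-2\pi i)^k\int_Z\frac{\alpha}{\det(L_Z+R_Z)} .
$$
\end{prop}

\pf
Identify $N$ with the image of the linearization, a holomorphic complement to
$TZ$, and take a metric for which it is orthogonal to $TZ$. Use local
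coordinates $(u,w)$ with $Z=\{w=0\}$ and $N$ spanned by the
$\partial/\partial w$. Then $v=v_0+O(|w|^2)$, where
$v_0=L_Zw\cdot\partial/\partial w$, and $\eta=O(|w|)\,dw+O(|w|^2)\,du$.

Substitute $t^{-1/2}w$ for $w$. Then $t\eta$ converges, with its derivatives,
to a $(1,0)$-form $\eta_0$ on the total space of $N$ with
$\eta_0(v_0)=|L_Zw|^2$. By dominated convergence
$$
\Res_Z\alpha=\int_Ne^{-\eta_0(v_0)-\bar\partial\eta_0}\wedge\alpha|_Z .
$$
By Lemma \ref{closed} and Stokes' theorem we may move $\eta_0$ linearly to
$\eta_1=\bar w\cdot L_Z^{-1}\nabla w$, since the decay stays Gaussian. The
exponent becomes
$-\bar w\cdot(1+L_Z^{-1}R_Z)w-\overline{\nabla w}\cdot L_Z^{-1}\nabla w$.
The integral along the fibers is
$(-2\pi i)^k\det(L_Z)^{-1}\det(1+L_Z^{-1}R_Z)^{-1}$.
\qed

\section{Some Facts on Characteristic Cycles}

We identify $T^*M$ with the real cotangent bundle by $\xi\mapsto2\re\xi$. A
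{\em Lagrangian cycle} is a subanalytic $2n$-cycle in $T^*M$ which is
invariant under all $\delta_t$ and on which $\re\theta$ vanishes. Every such
cycle is the characteristic cycle $Ch(\F)$ of a bounded complex of sheaves
$\F$ with $\R$-constructible cohomology (\cite{KS}, Section 9.7). The
normalization is $Ch(\C_M)=[M]$. We need Kashiwara's index theorems
(\cite{KS}, Corollary 9.5.2 and Theorem 9.5.6; the form of the second one used
here is in \cite{Schu}).

\begin{thm}\label{index}
\begin{enumerate}
\item $\chi(M,\F)=\#([M]\cap Ch(\F))$.
\item Let $\psi$ be real analytic near $z\in M$, with $\psi(z)=0$. Suppose
that the graph of $d\psi$ meets $|Ch(\F)|$ at most in the point $d\psi(z)$.
Then their intersection number is
$\chi\bigl(R\Gamma_{\{\psi\ge0\}}(\F)_z\bigr)$.
\end{enumerate}
\end{thm}

\begin{lem}\label{whitney}
Let $\Lambda$ be a Lagrangian cycle, and let $(x,\xi)$ be real analytic
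cotangent coordinates. Then $\xi\cdot x=o(|\xi|\,|x|)$ on $|\Lambda|$ as
$x\to0$.
\end{lem}

\pf
Otherwise curve selection gives an analytic arc $(x(s),\xi(s))$ in $|\Lambda|$
with $x(0)=0$, $|\xi|=1$ and $|\xi\cdot x|\ge c|x|>0$ for $s>0$. But
$\xi\cdot\dot x=0$ along the arc, while $\dot x/|\dot x|$ and $x/|x|$ have the
same limit as $s\to0^+$.
\qed

\section{Statement of the Main Result}

Let a real Lie group $G_\R$ act on $M$ by holomorphic maps, and put
$\ell=\dim\gr$. Let $v_X$ be the holomorphic vector field generating
$\exp(sX)$, extended complex linearly to $X\in\gc$. Write $M_0(X)$ for its
zero set and $\eta_X$ for the dual form. The moment map $\mu:T^*M\to\gc^*$ is
given by
$$
\langle X,\mu(\xi)\rangle=f_X(\xi)=\langle\xi,v_X\rangle .
$$

\begin{conditions}\label{conditions}{\em
The form $\alpha(X)\in\bigoplus_k\Omega^{(k,k)}(M)$ depends holomorphically on
$X\in\gc$, and $(\bar\partial+\iota(v_X))\alpha(X)=0$.
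}\end{conditions}

This covers the forms of \cite{L2}. Their even components have types $(p,q)$
with $p\ge q$, and by (\ref{type}) only those with $p=q$ enter $\talpha$. They
are equivariantly closed for a real form of $\gc$. The components of type
$(k,k+1)$ of that equation, continued holomorphically in $X$, give Conditions
\ref{conditions} for the part with $p=q$.

Let $\Lambda$ be a $G_\R$-invariant Lagrangian cycle. The lift of $X\in\gr$ is
tangent to $\Lambda$, and $\theta$ takes the value $f_X$ on it. Hence
$\re f_X=0$ on $|\Lambda|$. Properness of $\mu$ on $|\Lambda|$ means that
$|\mu(\xi)|\ge c|\xi|$ there. In that case
\begin{equation}\label{theta}
\Theta(\phi)=\int_\Lambda\Bigl(\int_{\gr}\phi(X)\,\talpha(X)\,dX\Bigr),
\qquad\phi\in\mathcal C_c^\infty(\gr),
\end{equation}
converges, because the inner integral is a Fourier transform and decreases
rapidly on $|\Lambda|$. This is the distribution studied in \cite{L2}.

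\vskip5pt\noindent{\bf The regularized integral.}
Let
$$
\g g_\Lambda=\{X\in\gr;\ df_X\ne0\text{ at every point of }
|\Lambda|\setminus M\}.
$$
Equivalently, the lift of $v_X$ has no zero on $|\Lambda|\setminus M$. This
set is open. Whatever $\Lambda$ is, it contains every $X$ whose zeroes in $M$
are isolated and nondegenerate.

Choose a Riemannian metric on $T^*M$ and a compactly supported smooth function
$\rho\ge0$ equal to $1$ near $\{|\xi|\le1\}$. Let $g_{X,r}$ be the time $r$
flow of $-\rho\operatorname{grad}(2\re f_X)$. Put
$\Lambda_1=\Lambda\cap\{|\xi|\le1\}$ and $\Lambda(X)=(g_{X,1})_*\Lambda_1$.
For $X\in\g g_\Lambda$ we have $\re f_X<0$ on $|\partial\Lambda(X)|$. So by
Lemma \ref{pointwise} we may define
$$
F_\alpha(X)=\lim_{t\to\infty}\int_{\Lambda(X)}\delta_t^*\talpha(X),
\qquad m_Z(X)=\deg_Z\Lambda(X).
$$
These do not change if we replace time $1$ by any $r>0$. They do not depend on
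the Riemannian metric or on $\rho$ either, since two of the vector fields can
be joined linearly.

\vskip5pt\noindent{\bf Residues on the Lie algebra.}
Let
$$
\Z=\{(X,x)\in\gc\times M;\ v_X(x)=0\},\qquad \Z_\R=\Z\cap(\gr\times M).
$$
For an open set $W\subset\gc$, let $\Z_W$ be the part of $\Z$ over $W$, and
put
$$
\mathcal H(W)=H^\ell(\Z_W,\Z_W\setminus\Z_\R;\mathbb Z).
$$
Call a subanalytic $(\ell+2n)$-chain $\Gamma$ in $W\times M$ {\em admissible}
if $|\Gamma|\cap\Z\subset\Z_\R$ and $|\partial\Gamma|\cap\Z=\varnothing$. Its
Poincar\'e dual restricts to a class $[\Gamma]\in\mathcal H(W)$.

Every $\phi\in\mathcal C_c^\infty(W\cap\gr)$ has an almost analytic extension
$\tilde\phi\in\mathcal C_c^\infty(W)$, that is, an extension with
$\bar\partial\tilde\phi$ vanishing to infinite order on $\gr$. We take it
supported in $\{\re X\in\supp\phi\}$. On $\gc$ we write $dX$ for the
holomorphic volume form.

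\begin{prop}\label{pairing}
Every class $m\in\mathcal H(W)$ is represented by an admissible chain
$\Gamma$. The limit
\begin{equation}\label{Res}
(\Res_m\alpha)(\phi)=\lim_{t\to\infty}\int_\Gamma\tilde\phi(X)\,dX\wedge
e^{-t(|v_X|^2+\bar\partial\eta_X)}\wedge\alpha(X)
\end{equation}
exists, does not depend on the choice of $\Gamma$, $\tilde\phi$ or the metric,
and defines a distribution on $W\cap\gr$.
\end{prop}

Only an arbitrarily small neighborhood of $\Z_\R$ contributes to (\ref{Res}).

Fix a Euclidean structure on $\gr$, and let $Y(\xi)\in\gr$ be the vector dual
to the form $X\mapsto\im f_X(\xi)$. Then
\begin{equation}\label{shift}
\re f_{X+isY(\xi)}(\xi)=\re f_X(\xi)-s|Y(\xi)|^2,\qquad X\in\gr,\ s\in\R .
\end{equation}
If $\mu$ is proper on $|\Lambda|$, let $\Gamma_\Lambda$ be the image of
$\gr\times\Lambda$ under the map $(X,\xi)\mapsto(X+iY(\xi),\pi\xi)$, which is
proper on its support. By (\ref{shift}), $v_{X+iY(\xi)}$ can vanish at
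$\pi\xi$ only if $Y(\xi)=0$. So $\Gamma_\Lambda$ is an admissible cycle, and
we set $m(\Lambda)=[\Gamma_\Lambda]\in\mathcal H(\gc)$.

\begin{thm}\label{main}
Let a real Lie group $G_\R$ act holomorphically on a compact complex manifold
$M$. Let $\Lambda$ be an invariant Lagrangian cycle, and let $\alpha$ satisfy
Conditions \ref{conditions}.
\begin{enumerate}
\item The function $F_\alpha$ is real analytic on $\g g_\Lambda$, and
\begin{equation}\label{mainequation}
F_\alpha(X)=\sum_{Z}m_Z(X)\,\Res_Z\alpha(X),
\end{equation}
where $Z$ runs over the connected components of $M_0(X)$.
\item If $\mu$ is proper on $|\Lambda|$, then
$\Theta=\Res_{m(\Lambda)}\alpha$ as distributions on all of $\gr$.
\item If $\mu$ is proper on $|\Lambda|$, then $\gr\setminus\g g_\Lambda$ has
measure zero, and $\Theta=F_\alpha$ on $\g g_\Lambda$.
\end{enumerate}
\end{thm}

The multiplicities can be computed at any one point of $Z$, however singular
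$Z$ may be.

\begin{prop}\label{mult}
Let $\Lambda=Ch(\F)$, $X\in\g g_\Lambda$ and $z\in Z$. Let $L$ be the linear
part of $v_X$ in holomorphic coordinates $x$ centered at $z$.
\begin{enumerate}
\item Let $\lambda\in\R$ be sufficiently small, and let $\psi$ be a real
quadratic form with $d\psi_x((L+\lambda)x)>0$ for $x\neq0$. (Such a form
exists whenever $L+\lambda$ has no purely imaginary eigenvalue.) Then
$$
m_Z(X)=\chi\bigl(R\Gamma_{\{\psi\ge0\}}(\F)_z\bigr).
$$
\item Suppose that $\F$ is equivariant and that $v_X$ is linear and diagonal
in these coordinates. Let $O_z$ be the stable manifold of $z$, consisting of
the points $x$ with $\exp(sX)x\to z$ as $s\to+\infty$. Then
$$
m_Z(X)=\chi\bigl(R\Gamma_{\{z\}}(\F|_{O_z})\bigr)=\chi_c(O_z,\F).
$$
\end{enumerate}
\end{prop}

Propositions \ref{pairing} and \ref{mult} are proved in Section
\ref{deformation}, and the theorem in Section \ref{proof}.

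\begin{rem}{\em
In the setting of \cite{L2} we have $\gr'\subset\g g_\Lambda$, and Proposition
\ref{nondeg} gives $\Res_z\alpha=(-2\pi i)^n\alpha_{[0]}(z)/\det L$. The
attracting set used there may differ from $O_z$ by directions with purely
imaginary eigenvalues. The compact torus generated by the elliptic part of $X$
has no fixed point on the difference, so the Euler characteristics agree. Thus
we recover the formula of \cite{L2} on $\gr'$ when $\mu$ is proper on
$|\Lambda|$.
}\end{rem}

In the next two examples the circle acts on $\C P^1$ with
$v_X=iXz\,\partial/\partial z$, and $\alpha=1$.

\begin{ex}\label{ex2}{\em
Let $\F$ be the constant sheaf on the circle $|z|=1$. Then $\Lambda$ is
parametrized by $z=e^{i\vartheta}$, $\xi=s/z$, with $s\in\R$. On it $f_X=iXs$
and $\sigma=i\,ds\wedge d\vartheta$. So $\mu$ is proper on $|\Lambda|$, and
$\Theta(\phi)=\pm4\pi^2i\,\phi(0)$. Both multiplicities vanish, so
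$F_\alpha=0$ on $\g g_\Lambda=\R\setminus\{0\}$. Thus local integrability of
$F_\alpha$ does not imply $\Theta=F_\alpha$ on $\gr$.
}\end{ex}

\begin{ex}\label{ex1}{\em
In \cite{L2}, $\mu$ is only required to be proper on
$\supp(\sigma|_\Lambda)$, the closure of the set of smooth points of
$|\Lambda|$ where $\sigma$ restricts nontrivially. For $\F=\C_{\{0\}}$ we have
$\Lambda=T_0^*M$, and this set is empty. The integral (\ref{theta}) is zero,
but the fixed point sum is $-2\pi/X$.
}\end{ex}

The next proposition accounts for all such discrepancies.

\begin{prop}\label{split}
Suppose that $\mu$ is proper on $\supp(\sigma|_\Lambda)$. Then $\Lambda$ is a
sum of two invariant Lagrangian cycles $\Lambda'$ and $\Lambda''$, such that
$\mu$ is proper on $|\Lambda'|$ and $\talpha(X)$ restricts to zero on
$\Lambda''$. Hence (\ref{theta}) is given by Theorem \ref{main} applied to
$\Lambda'$.
\end{prop}

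\pf
Let $\Sigma=\supp(\sigma|_\Lambda)$ and $K=|\Lambda|\setminus(M\cup\Sigma)$.
On the smooth part of $K$ both $\sigma$ and $\theta=\iota(E)\sigma$ vanish.
Hence $\mu=0$ on $\overline K$, while $\mu\ne0$ on $\Sigma\setminus M$. So $K$
is open and closed in $|\Lambda|\setminus M$, and the restriction $\Lambda''$
of $\Lambda$ to $K$ has its boundary in $\overline K\cap M=\pi(K)$.

A tangent space of $K$ is $\sigma$-isotropic of real dimension $2n$, so it is
a complex subspace. It contains the vertical vector $E$. Therefore
$\dim_\R\pi(K)\le2n-2$. It follows that $\partial\Lambda''=0$, and that
$\talpha|_K=\pi^*\alpha_{[2n]}|_K=0$. Finally $\Lambda'=\Lambda-\Lambda''$ is
supported in $M\cup\Sigma$.
\qed

\section{Deformation of Chains in $\gc\times T^*M$}\label{deformation}

On $\gc\times T^*M$ consider the function $f(X,\xi)=f_X(\xi)$ and the form
$$
\Omega=\tilde\phi(X)\,dX\wedge\talpha(X).
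$$
By Lemma \ref{closed} and the holomorphy of $\alpha$, we have
$d\Omega=\bar\partial\tilde\phi\wedge dX\wedge\talpha$. We only consider
chains whose part over $\supp\tilde\phi$ is compact. Such a chain is
{\em damped} if on this part $\re f\le-c\,|\im X|^k$ for some $c,k>0$. It is
{\em strictly damped} if $\re f<0$ there.

\begin{lem}\label{damped}
If $A$ is a damped $(\ell+2n)$-chain with strictly damped boundary, then
$$
J(A)=\lim_{t\to\infty}\int_A\delta_t^*\Omega
$$
exists. If $A=\partial B+B'$ with $B$ damped and $B'$ strictly damped, then
$J(A)=0$.
\end{lem}

\pf
On a strictly damped chain $\delta_t^*\Omega$ is exponentially small. On a
damped chain, for every $N$,
\begin{equation}\label{flat}
\delta_t^*d\Omega=O\bigl(t^n|\im X|^Ne^{-ct|\im X|^k}\bigr)=O(t^{\,n-N/k}).
\end{equation}
Hence
$$
t\frac d{dt}\int_A\delta_t^*\Omega
=\int_{\partial A}\iota(E)\delta_t^*\Omega+\int_A\iota(E)\delta_t^*d\Omega
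$$
decreases faster than any power of $t$, and the limit exists. The second
statement follows from Stokes' theorem and (\ref{flat}).
\qed

\noindent{\it Proof of Proposition \ref{pairing}.}
Triangulate $W\times M$ compatibly with $\Z$, $\Z_\R$ and any given admissible
chains, and subdivide barycentrically. Let $\mathcal U$ and $\mathcal U'$ be
the unions of the open stars of the new vertices lying in $\Z_W$ and in
$\Z_W\setminus\Z_\R$ respectively. Both $\mathcal U$ and $\Z_W$ retract
linearly onto the full subcomplex spanned by the first set of vertices. The
same holds for $\mathcal U'$, $\Z_W\setminus\Z_\R$ and the second set.

The complements $K_0$ of $\mathcal U$ and $K$ of $\mathcal U'$ are
subcomplexes. They contain every original closed simplex disjoint from $\Z$
and from $\Z\setminus\Z_\R$ respectively. By Poincar\'e duality,
$\mathcal H(W)=H^\ell(\mathcal U,\mathcal U')$ is the locally finite homology
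of $(K,K_0)$ in degree $\ell+2n$. So every class has an admissible
representative. Moreover, if $[\Gamma]=0$, then $\Gamma=\partial B+B'$ with
$|B|\cap\Z\subset\Z_\R$ and $|B'|\cap\Z=\varnothing$.

Let $s(X,x)=(X,-\eta_X(x))$, so that $f\circ s=-|v_X|^2$. If a subanalytic
chain meets $\Z$ only in $\Z_\R$, the \L ojasiewicz inequality gives
\begin{equation}\label{loj}
|v_X(x)|^2\ge c\,|\im X|^k
\end{equation}
on each compact part of it. So its image under $s$ is damped. If the chain
avoids $\Z$, the image is strictly damped. The limit (\ref{Res}) is
$J(s_*\Gamma)$. By Lemma \ref{damped} it exists and depends only on
$[\Gamma]$. Sections $s$ coming from two metrics are joined by a damped linear
homotopy, so the metric does not matter.

The estimate (\ref{flat}) also shows that changing $\tilde\phi$ by
$O(|\im X|^N)$, with $N>nk$, does not change the limit. So it is independent
of $\tilde\phi$. For $\phi$ supported in a fixed compact set we may even
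replace $\tilde\phi$ by the Taylor polynomial of order $N$ in $\im X$, times a
fixed cutoff. Then (\ref{Res}) is a pointwise limit of distributions, hence a
distribution.
\qed

\noindent{\it Proof of Proposition \ref{mult}.}
Regard $x$ as real coordinates, with real dual coordinates $\xi$. Then
$2\re f_X=\xi\cdot v(x)$, where $v(x)=Lx+O(|x|^2)$. The critical points of
$f_X$ over $z$ are the solutions of $L^T\xi=0$. Since $X\in\g g_\Lambda$,
\begin{equation}\label{nonchar}
|L^T\xi|\ge c|\xi|\qquad\text{for $(x,\xi)\in|\Lambda|$ with $x$ small.}
\end{equation}
For a linear map $B$, let $\deg B$ be the local degree at the origin of the
map $(x,\xi)\mapsto x-B\xi$ on $\Lambda$, when the origin is an isolated zero.

We first show that $m_Z(X)=\deg(rL^T)$ for small $r>0$. Take the Riemannian
metric to be Euclidean in $(x,\xi)$ near the fiber over $z$. Then
$$
\pi g_{X,r}(x,\xi)=x-rL^T\xi+O\bigl(r|x||\xi|+r^2|x|+r^2|\xi|\bigr).
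$$
The degree of this map on $\Lambda_1$ over $z$ is $m_Z(X)$, and all preimages
of $z$ have $|x|=O(r)$. Join the map linearly to $x-rL^T\xi$. A zero of an
intermediate map on $|\Lambda_1|$ satisfies $x=rL^T\xi+O(r^2|\xi|)$. Thus
$$
0=\xi\cdot v(x)=r|L^T\xi|^2+O(r^2|\xi|^2).
$$
By (\ref{nonchar}) this forces $\xi=0$, and then $x=0$. So the two degrees
agree.

Call $B$ {\em good} if $\xi\cdot(L+\lambda)B\xi>0$ for all $\xi\ne0$ with
$(0,\xi)\in|\Lambda|$. Good maps form a convex set. We claim that $\deg B$ is
defined and constant on it. If not, there are good maps $B_j$ tending to a
good map $B$, and nonzero points $(x_j,\xi_j)\in|\Lambda|$ tending to the
origin, with $x_j=B_j\xi_j$. We may assume that $\xi_j/|\xi_j|\to\xi$, and
then $(0,\xi)\in|\Lambda|$. We have $\xi_j\cdot v(x_j)=0$, and
$\xi_j\cdot x_j=o(|\xi_j|^2)$ by Lemma \ref{whitney}. Dividing by $|\xi_j|^2$
gives $\xi\cdot LB\xi=\xi\cdot B\xi=0$, a contradiction.

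By (\ref{nonchar}), $rL^T$ is good when $\lambda$ is small. Write
$d\psi_x=Qx$. The hypothesis on $\psi$ says that $Q(L+\lambda)$ has positive
definite symmetric part, so $Q$ is invertible and $Q^{-1}$ is good. Also
$\det Q(L+\lambda)>0$, and the real determinant of the complex linear map
$L+\lambda$ is positive. Hence $\det Q>0$. Therefore $m_Z(X)=\deg Q^{-1}$ is
the local degree of $d\psi_x-\xi$ on $\Lambda$. This is the intersection
number in Theorem \ref{index}(2); the universal sign is fixed by taking
$\F=\C_M$ and $\psi$ positive definite. Part 1 follows.

For part 2 write $x=(x_-,x_+)$, where $x_-$ collects the coordinates whose
eigenvalues have negative real part. For small $\lambda>0$ we may take
$\psi=|x_+|^2-|x_-|^2$. Scale the coordinates so that the chart contains
$\{|x_\pm|\le1\}$. The part of $\{|x_\pm|<\epsilon\}$ where $\psi<0$ is
$$
C_\epsilon=\{|x_+|<|x_-|<\epsilon\}.
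$$
The backward flow increases $|x_-|$ and does not increase $|x_+|$. It projects
$C_\epsilon$, with intervals as fibers, onto an open subset $S_\epsilon$ of
$\{|x_-|=1,\ |x_+|<\epsilon\}$. This subset contains the sphere
$S=\{|x_-|=1,\ x_+=0\}$.

Since $\F$ is constant along the flow lines,
$H^*(C_\epsilon,\F)=H^*(S_\epsilon,\F)$. The direct limit of these groups as
$\epsilon\to0$ is $H^*(S,\F)$. So $m_Z(X)=\chi(\F_z)-\chi(S,\F)$. The flow
identifies $O_z\setminus\{z\}$ with $S\times\R$, and hence both Euler
characteristics in part 2 have this same value.
\qed

\section{Proof of Theorem \ref{main}}\label{proof}

{\it Part 1.} Formula (\ref{mainequation}) is Lemma \ref{pointwise} for
$A=\Lambda(X)$. Fix $X_0\in\g g_\Lambda$. For $X$ and $X'$ near $X_0$ we have
$\re f_X<0$ on $|\partial\Lambda(X')|$. By homotopy invariance, $F_\alpha(X)$
may therefore be computed on the fixed chain $\Lambda(X_0)$. By (\ref{deriv})
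that limit is uniform for $X$ in a complex neighborhood of $X_0$, so it is
holomorphic in $X$.

\vskip5pt\noindent{\it Part 2.} Let $A_0$ be the image of $\gr\times\Lambda$
under $(X,\xi)\mapsto(X+iY(\xi),\xi)$. On $|\Lambda|$ we have
$|Y(\xi)|\ge c|\xi|$. So $A_0$ is a cycle whose part over any compact subset
of $\gc$ is compact, and it is damped by (\ref{shift}). We claim that
\begin{equation}\label{JA}
J(A_0)=\Theta(\phi).
\end{equation}
Since $\Lambda$ is conic, we may replace $\xi$ by $\xi/t$ and get
$$
\int_{A_0}\delta_t^*\Omega=\int_\Lambda e^{-|Y(\xi)|^2/t}
\Bigl(\int_{\gr}e^{\langle X,\mu(\xi)\rangle}
(\tilde\phi\alpha)\bigl(X+iY(\xi)/t\bigr)\,dX\Bigr)\wedge e^\sigma .
$$
The amplitude $(\tilde\phi\alpha)(X+iY/t)$ has support in a fixed compact set
of $X$'s. Each of its $X$-derivatives is bounded uniformly in $\xi$ and $t$.
As $\mu(\xi)$ is purely imaginary and $|\mu(\xi)|\ge c|\xi|$, integration by
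parts shows that the inner integral is $O((1+|\xi|)^{-N})$ for every $N$,
uniformly in $t$. The volume of $\Lambda$ grows polynomially. Dominated
convergence gives (\ref{JA}).

Now let $\xi\in|\Lambda|$, $X\in\gr$ and $X'=X+iY(\xi)$. By (\ref{shift}),
$$
|Y(\xi)|^2=-\re\langle\xi,v_{X'}\rangle\le|\xi|\,|v_{X'}(\pi\xi)| .
$$
Thus $|v_{X'}(\pi\xi)|\ge c|Y(\xi)|$. Along the homotopy
$$
\bigl(X',\ (1-r)\xi-r\,\eta_{X'}(\pi\xi)\bigr),\qquad 0\le r\le1,
$$
we have $\re f=-(1-r)|Y|^2-r|v_{X'}|^2\le-c'|\im X'|^2$. So the homotopy is
damped, and it joins $A_0$ to $s_*\Gamma_\Lambda$. By Lemma \ref{damped},
$$
\Theta(\phi)=J(s_*\Gamma_\Lambda)=(\Res_{m(\Lambda)}\alpha)(\phi).
$$

\noindent{\it Part 3.} The set $\gr\setminus\g g_\Lambda$ is the projection of
the subanalytic set
$$
C=\{(X,\xi)\in\gr\times|\Lambda|;\ |\xi|=1,\ (df_X)_\xi=0\}.
$$
The function $f$ vanishes on $C$, because $f_X=Ef_X$. Differentiating along a
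stratum of $C$ gives $\langle dX,\mu(\xi)\rangle=0$ on that stratum. Since
$\mu(\xi)\ne0$, the projection of the stratum to $\gr$ is nowhere a
submersion. By Sard's theorem its image has measure zero.

Suppose that $\supp\phi\subset\g g_\Lambda$. On $\gr\times\Lambda_1$ define
$$
h_r(X,\xi)=\bigl(X+i(1-r)Y(g_{X,r}\xi),\ g_{X,r}\xi\bigr),\qquad0\le r\le1 .
$$
By (\ref{shift}),
$$
\re f\circ h_r=\re f_X(g_{X,r}\xi)-(1-r)|Y(g_{X,r}\xi)|^2 .
$$
The first term is non-positive, so the homotopy is damped. Let $|\xi|=1$ and
$X\in\supp\phi$. Then the first term is negative for $r>0$, and the second is
negative for $r=0$. So the homotopy is strictly damped on the boundary, and by
Lemma \ref{damped} the value of $J$ is the same at both ends.

At $r=0$ the chain differs from $A_0$ by a strictly damped chain, so the value
is $\Theta(\phi)$. At $r=1$ the value is
$$
\lim_{t\to\infty}\int_{\gr}\phi(X)
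\Bigl(\int_{\Lambda(X)}\delta_t^*\talpha(X)\Bigr)dX=\int_{\gr}\phi\,F_\alpha\,dX,
$$
since the inner limit is uniform on $\supp\phi$ by (\ref{deriv}).
\qed

\section{Reductive Groups}

Let $G_\C$ be a connected reductive group defined over $\R$ and acting
algebraically on a smooth projective variety $M$. Let $G_\R$ be an open
subgroup of $G_\C(\R)$. Fix a Cartan subalgebra
$\g t_\R=\g c\oplus\g a$, written as the sum of its compact and split parts,
and let $T$ be the corresponding complex torus. We do not assume that $M^T$ is
finite.

By a {\em weight} we mean a nonzero weight of $T$ on $T_xM$ for some
$x\in M^T$. Weights take imaginary values on $\g c$ and real values on $\g a$.
A weight is {\em imaginary} if it vanishes on $\g a$.

\begin{thm}\label{reductive}
Let $\Lambda=Ch(\F)$ with $\F$ equivariant, and let $\mu$ be proper on
$|\Lambda|$. Let $X_0\in\g t_\R$ be regular.
\begin{enumerate}
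\item If no imaginary weight vanishes at $X_0$, then $\Theta$ is real analytic
near $X_0$, and
$$
\Theta(X_0)=\sum_{Z\subset M_0(X_0)}(-2\pi i)^{\operatorname{codim}Z}\,
\chi_c(O_z,\F)\int_Z\frac{\alpha(X_0)}{\det(L_Z+R_Z)} ,
$$
where $z$ is any point of the component $Z$.
\item Suppose that all weights vanishing at $X_0$ are imaginary. Choose $Y_C$
in each of the chambers $C$ into which these weights cut $\g c$. Then there
are integers $m_{Z,C}$, independent of $\alpha$, such that near $X_0$, as
distributions,
$$
\Theta(\Ad(g)H)=\sum_{Z\subset M^T}\sum_Cm_{Z,C}\lim_{\epsilon\to0^+}
\Res_{gZ}\alpha\bigl(\Ad(g)(H+i\epsilon Y_C)\bigr).
$$
Here $g\in G_\R$ is near the identity and $H\in\g t_\R$ is near $X_0$. If
$G_\R$ is a compact torus and $X_0=0$, the formula holds on all of $\gr$.
\end{enumerate}
\end{thm}

\pf
For a subspace $\g s\subset\g t_\C$, the common zero set $M^{\g s}$ is smooth.
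By Borel's theorem each of its components contains a point of $M^T$, near
which the action is linear. Consequently:
\begin{equation}\label{weights}
\text{if each weight that kills $\g s$ also kills $\g s'$, then }
M^{\g s}\subset M^{\g s'}.
\end{equation}

{\it Part 1.} Suppose that the lift of $X_0$ vanishes at some
$\xi\in|\Lambda|\setminus M$. Then $\nu=\mu(\xi)$ is nonzero and is fixed by
$X_0$. So $\nu$ vanishes on the root spaces, and $\nu|_{\g t_\C}\ne0$. The
points of $|\Lambda|\cap\mu^{-1}(\nu)$ fixed by $X_0$ form a nonempty compact
set, stable under $\exp\g a$.

Its projection to $M$ contains a point $x$ fixed by $\g a$. Indeed, orbits of
split one-parameter subgroups have limits in $M$, and we take such limits
successively for a basis of $\g a$. The point $x$ is also fixed by $X_0$. It
is not fixed by $T$, since $\nu|_{\g t_\C}\ne0$. By (\ref{weights}) some
weight kills both $\g a$ and $X_0$, contrary to the hypothesis.

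Hence $X_0\in\g g_\Lambda$. As $X_0$ is semisimple, $v_{X_0}$ is linear and
diagonal in suitable coordinates near each zero. Now apply Theorem \ref{main}
and Propositions \ref{nondeg} and \ref{mult}.

\vskip5pt
{\it Part 2.} We find generators of $\mathcal H(W)$ for a neighborhood $W$ of
$X_0$, and then compute their residues. Put $\g q=[X_0,\gr]$ and
$r=\dim\g c$. Near $X_0$ use the holomorphic coordinates
$$
X=\Ad(e^u)(X_0+H_a+H_c+iY),\qquad
u\in\g q_\C,\quad H_a\in\g a_\C,\quad H_c,Y\in\g c .
$$
Let $W$ be a product of small balls in the real and imaginary parts of these
coordinates. For a compact torus and $X_0=0$ take $W=\gc$. We transport the
fiber $M$ over $X$ by $e^u$.

Let $P=M_0(X_0)$; by (\ref{weights}), $\g a$ acts trivially on it. A weight
vanishing at $X_0+H_a+H_c+iY$ vanishes at $X_0$, so it is imaginary, and then
it vanishes at $H_c$ and at $Y$. By (\ref{weights}) again, $\Z_W$ is defined
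by
$$
x\in P,\qquad v_{H_c}(x)=v_Y(x)=0 .
$$
Shrinking the real parts of all the coordinates to zero retracts $\Z_W$,
preserving $\Z_\R$ and its complement. The retract is homeomorphic to
$\R^{\ell-r}\times\Y$, where
$$
\Y=\{(Y,x)\in\g c\times P;\ v_Y(x)=0\}.
$$
This space is conic, and its real points form the compact set $\{0\}\times P$.
Therefore
$$
\mathcal H(W)\simeq H_c^\ell(\R^{\ell-r}\times\Y)\simeq H^r_c(\Y).
$$

Each $C\times Z$ is open in $\Y$, and $H_c^r(C\times Z)=\mathbb Z$. We claim
that the images of these groups generate $H^r_c(\Y)$. Take the
Bia{\l}ynicki-Birula decomposition of $P$ for a generic one-parameter subgroup
of $T$. Its pieces $O_Z$ are affine space bundles over the components $Z$ of
$M^T$, and they can be ordered so that the initial unions are closed
\cite{BB}. By the exact sequences for $H_c^*$, it suffices to show that the
sets $C\times Z$, with $Z$ fixed, generate $H^r_c$ of
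$\Y_Z=\Y\cap(\g c\times O_Z)$.

The weights of the fibers of $O_Z\to Z$ cut $\g c$ into faces. Over a face
$\gamma$ of codimension $k$, the set $\Y_Z$ is the product of $\gamma$ with an
affine space bundle over $Z$. The rank of this bundle is the number of those
weights that vanish on $\gamma$, so it is at least $k$. Hence the compactly
supported cohomology of this piece vanishes in degrees below $(r-k)+2k$. For
$k\ge1$ it thus vanishes in degree $r$. So $H^r_c(\Y_Z)$ is generated by the
pieces $\gamma\times Z$ with $\gamma$ open. Each such $\gamma$ contains a
chamber $C$, and $H^r_c(C\times Z)\simeq H^r_c(\gamma\times Z)$. This proves
the claim.

Take $Y_C$ small, and let $U$ be a compact subanalytic neighborhood of $Z$ in
$M$ meeting no other component of $M^T$. The generator coming from $C\times Z$
is dual to $\{Y_C\}\times U$. This chain is homologous to
$$
\Delta=\{0\}\times U+[0,Y_C]\times\partial U,
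$$
which meets $\Y$ only over $Y=0$. So, up to sign, the corresponding class in
$\mathcal H(W)$ is represented by the admissible chain
$\Gamma=W_\R\times\Delta$, where $W_\R=W\cap\gr$.

Let $k$ be the exponent in (\ref{loj}) for $\Gamma$, and put
$t=\epsilon^{-2k}$ in (\ref{Res}). The chain $\Gamma$ differs from
$\Gamma_\epsilon=W_\R\times\{\epsilon Y_C\}\times U$ by two terms. One is the
boundary of $W_\R\times[0,\epsilon Y_C]\times U$, on which the differential of
the integrand is $O(t^n\epsilon^N)$ for every $N$. The other is
$W_\R\times[\epsilon Y_C,Y_C]\times\partial U$, on which
$t|v_X|^2\ge c\,\epsilon^{-k}$. Both contributions tend to zero with
$\epsilon$. The last bound and (\ref{deriv}) also show that on
$\Gamma_\epsilon$ the integral over $U$ differs from the residue at $e^uZ$ by
a uniformly small error. Thus
$$
(\Res_{[\Gamma]}\alpha)(\phi)=\lim_{\epsilon\to0^+}\int_{W_\R}
\tilde\phi(X_\epsilon)\,\Res_{e^uZ}\alpha(X_\epsilon)\,dX_\epsilon,
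$$
where $X_\epsilon=\Ad(e^u)(H+i\epsilon Y_C)$.

By Proposition \ref{nondeg}, the residue is holomorphic in the coordinates,
with poles only along the weights. So it has a boundary value in the sense of
distributions (\cite{Ho}, Theorem 3.1.15). Since $\tilde\phi(X_\epsilon)$
tends to $\phi$ in $\mathcal C_c^\infty$, the limit is this boundary value
applied to $\phi$. It remains to write $m(\Lambda)|_W$ in terms of the
generators and to apply Theorem \ref{main}(2).
\qed

In Example \ref{ex2} the theorem expresses $\Theta$ as
$\pm2\pi\bigl((X+i0)^{-1}-(X-i0)^{-1}\bigr)$. The two multiplicities cancel on
$\R\setminus\{0\}$, which is why $F_\alpha$ does not detect them.

\section{A Gauss-Bonnet Theorem for Constructible Sheaves}

We return to an arbitrary $G_\R$ and $M$. Let $\nabla$ be a connection on the
holomorphic tangent bundle $TM$ with $\nabla^{0,1}=\bar\partial$; it need not
be invariant. Let $R$ be the $(1,1)$-part of its curvature, and let
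$L_X=\nabla_{v_X}-[v_X,\cdot\,]$. The {\em Euler form} is
$$
\mathbf e(X)=\det(L_X+R).
$$
If $\nabla=d+\omega$ in holomorphic coordinates, then
\begin{equation}\label{curv}
L_X+R=(\partial v_X/\partial z)+(\bar\partial+\iota(v_X))\,\omega .
\end{equation}
Hence $\mathbf e$ satisfies Conditions \ref{conditions}. For the Chern
connection of a metric invariant under a compact real form, $i^n\mathbf e$ is
the Euler form of \cite{L2}.

\begin{thm}\label{bonnet}
Let $\Lambda=Ch(\F)$ be invariant, and take $\alpha=\mathbf e$. Then
$F_\alpha=(-2\pi i)^n\chi(M,\F)$ on $\g g_\Lambda$. If $\mu$ is proper on
$|\Lambda|$, then for every $\phi\in\mathcal C_c^\infty(\gr)$
$$
\int_{Ch(\F)}\Bigl(\int_{\gr}\phi(X)\,\widetilde{\mathbf e}(X)\,dX\Bigr)
=(-2\pi i)^n\,\chi(M,\F)\int_{\gr}\phi(X)\,dX .
$$
\end{thm}

Some hypothesis is needed here. For the trivial action on an elliptic curve
with the flat connection we have $\mathbf e=0$, while $\chi(M,\F)$ is
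arbitrary.

The proof deforms $\widetilde{\mathbf e}$ into a Thom form, using the Berezin
integral of V.~Mathai and D.~Quillen \cite{MQ}. The expression of
$\chi(M,\F)$ through a Thom form also appears in \cite{L3}.

\vskip5pt
\pf
By (\ref{curv}), along a segment of connections the derivative of $\mathbf e$
is $(\bar\partial+\iota(v_X))\beta$, where
$\beta=\operatorname{tr}\bigl(\operatorname{adj}(L_X+R)\,\dot\omega\bigr)$.
By Lemma \ref{closed} and Stokes' theorem, neither $F_\alpha$ nor $\Theta$
depends on $\nabla$. So we may take $\nabla$ torsion free, by patching the
flat connections of coordinate charts. Let $\mathcal R$ be its full curvature.
In matrix notation,
\begin{equation}\label{torsion}
\nabla v_X=L_X\,dz,\qquad\sigma=\nabla\xi\wedge dz,\qquad\mathcal R\wedge dz=0 .
\end{equation}

Introduce odd variables $a^j$ and $b_j$, transforming as the components of a
vector and of a covector. Let $\int^B$ be the Berezin integral, normalized by
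$\int^Be^{bCa}=\det C$. On the total space of $T^*M\oplus TM$, with fiber
coordinates $(\xi,y)$, put
$$
S=\xi y+\nabla\xi\,a+b\,\nabla y-b\mathcal Ra,\qquad\tau=\int^Be^S .
$$
Each $a$ or $b$ comes with one form degree, so $\tau$ is a $2n$-form. We have
$$
\nabla S=\nabla\xi\,y+\xi\nabla y-\xi\mathcal Ra-b\mathcal Ry
=\Bigl(\xi\frac\partial{\partial b}-y\frac\partial{\partial a}\Bigr)S .
$$
The Berezin integral kills derivatives in $a$ and $b$, so $\tau$ is closed.

Substitute $y=v_X$. Adding $-bL_Xa$ to $S$ only adds terms of lower form
degree to $\int^Be^S$. After adding it, translate $a$ to $a+dz$. By
(\ref{torsion}) the exponent becomes
$$
f_X+\sigma+\nabla\xi\,a-b(L_X+\mathcal R)a .
$$
The term $\nabla\xi\,a$ does not contribute, because equally many $a$'s and
$b$'s are required. The $(2,0)$-part of $\mathcal R$ does not contribute in
degree $2n$, by (\ref{type}). Hence the pullback of $\tau$ by $y=v_X$ is
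$(-1)^n\widetilde{\mathbf e}(X)$.

Let $\xi^\sharp$ be the vector dual to $\xi$. Let $\tau_r(X)$ be the pullback
of $\tau$ to $T^*M$ by $y=(1-r)v_X-r\xi^\sharp$, for $0\le r\le1$. It equals
$e^{(1-r)f_X-r|\xi|^2}$ times a form that is polynomial in $X$ and in the
fiber variables. The closed form $\tau_1$ has Gaussian decay, and its integral
along the fibers is a constant depending only on $n$. So it is a universal
multiple $\kappa$ of a Thom form, and Theorem \ref{index}(1) gives
$$
\int_\Lambda\tau_1=\kappa\,\chi(M,\F).
$$
On the zero section $\tau_1=\det(-\mathcal R)$. Taking $\Lambda=M=\C P^n$
shows that $\kappa=(2\pi i)^n$.

For $0<r\le1$ the decay on $\Lambda$ is Gaussian, so Stokes' theorem gives
$\int_\Lambda\tau_r(X)=\kappa\,\chi(M,\F)$ for all $X\in\gr$. If $\mu$ is
proper on $|\Lambda|$, then $\int\phi(X)\tau_r(X)\,dX$ decreases rapidly on
$|\Lambda|$, uniformly for $0\le r\le1/2$. Letting $r\to0$ proves the second
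statement.

Finally let $X\in\g g_\Lambda$. On $\delta_t|\partial\Lambda(X)|$ the real
part of the exponent is at most $-ct$ for $t\ge1$, uniformly in $r$. So
$\lim_{t\to\infty}\int_{\Lambda(X)}\delta_t^*\tau_r(X)$ does not depend on
$r\in[0,1]$. At $r=0$ it is $(-1)^nF_\alpha(X)$. At $r=1$ it is
$\kappa\,\#([M]\cap\Lambda(X))$. The flow keeps the boundary of $\Lambda_1$
off the zero section, so this intersection number is
$\#([M]\cap\Lambda)=\chi(M,\F)$.
\qed

\end{document}
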